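# The Loschmidt Echo in a Dilute Lorentz Gas: Exact Decay Law and Limiting Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above a threshold perturbation, the Loschmidt echo $M(t)$ of a chaotic system is expected to decay with the Lyapunov exponent $\lambda$. A standard test of this law is the Lorentz gas with a perturbed mass tensor. We solve this model in the dilute limit, rigorously and without semiclassical approximations. For any wavelength, and uniformly over small perturbations, the echo of an individual sample is given by an explicit transport equation. This holds over any fixed number of collision times $\tau$, far beyond the Ehrenfest time. The decay rate first follows the golden rule and then becomes independent of the perturbation. Its limiting value is $2/\tau$, which is smaller than $\lambda$ by a diverging factor. For small discs we obtain the whole crossover in closed form.

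---

A chaotic flow amplifies small errors at the rate $\lambda$, which is why its motion cannot be reversed in practice. Unitary evolution preserves the distance between states, so Peres [1] proposed to put the error in the Hamiltonian. The resulting loss of reversibility can proceed at a rate that does not depend on the size of the error. A billiard offers two candidates for this intrinsic rate, $\lambda$ and the collision frequency, and they are usually comparable [2]. In a dilute Lorentz gas they separate. We show that there the collision frequency controls the decay.

For two Hamiltonians $H$, $H'$ and an initial state $\psi$, the echo is

$$M(t)=|m(t)|^2,\qquad m(t)=\langle\psi,e^{iH't}e^{-iHt}\psi\rangle .\tag{1}$$

Jalabert and Pastawski [3] predicted $M\propto e^{-\lambda t}$ semiclassically. Cucchietti, Pastawski and Wisniacki [4] reported this behavior in simulations of a Lorentz gas, in individual samples and past the Ehrenfest time. The accepted picture is a rate $\min(\Gamma,\lambda)$, with $\Gamma$ the golden-rule rate [5–7], corrected for fluctuations of the local stretching [8]. Kinetic equations for the echo in disordered media were studied in Ref. [9]. The closest analogue of our limiting rate is the decay at twice the escape rate, found for a perturbation of part of a billiard wall [10]. All these treatments are numerical or approximate. The rigorous results known to us show, for instance, that the echo on a negatively curved surface falls below one [11], but they do not determine a perturbation-independent rate. For the unperturbed quantum Lorentz gas, Eng and Erdős [12] derived the linear Boltzmann equation with weak smooth obstacles in three dimensions.

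We consider hard discs of radius $R$, centered on a Poisson set $\omega$ of density $n$ in the plane. With $\hbar=1$ and mass $1/2$, the free Hamiltonian is $H_0=p^2$ and the speed is $v=2k$, where $k=|p|$. The operator $H$ is $H_0$ with Dirichlet conditions on the circles. The interiors are decoupled and carry a mean weight $O(n)$ of $\psi$, so keeping them is harmless. The classical mean free path is $\ell=1/(2nR)$, and kinetic theory [13] gives

$$\lambda\simeq (v/\ell)\ln(\ell/R).\tag{2}$$

As $n\to0$, the Ehrenfest time $t_E\simeq\lambda^{-1}\ln(kR)$ is therefore a vanishing fraction of $\ell/v$.

The perturbation is that of Ref. [4]. The operator $H'$ has the same boundary conditions and the kinetic energy $H_0'=H_0+\Sigma$, where

$$\Sigma(p)=\alpha\Big(p_2^2-\frac{p_1^2}{1+\alpha}\Big)=\alpha q(p)+O(\alpha^2k^2),\qquad q=-k^2\cos2\theta .\tag{3}$$

A single disc has phase shifts $\tan\delta_l=J_l(kR)/Y_l(kR)$. On each energy circle its scattering matrix is $\mathsf S=1+s_k$, where $s_k$ is a convolution kernel. This kernel, the differential cross section $W_k$ and the collision time $\tau$ are

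$$s_k(\theta)=\frac1{2\pi}\sum_l(e^{2i\delta_l}-1)e^{il\theta},\qquad vW_k=4\pi|s_k|^2,\qquad \frac1\tau=nv\!\int\! W_k\,d\theta=8n\sum_l\sin^2\delta_l .\tag{4}$$

Let $g_t(p)$ solve

$$\partial_tg=(i\Sigma+nL)g,\quad g_0=1,\qquad Lg(k,\theta)=v\!\int\! W_k(\theta'-\theta)\,[g(k,\theta')-g(k,\theta)]\,d\theta'.\tag{5}$$

Thus $g_t$ is the mean of $\exp(i\int_0^t\Sigma)$ along a random flight, and $|g_t|\le1$. Averages of this form occur in line-shape theory [14] and in the dephasing representation of the echo [15].

Let $\chi(p)$ be the indicator of an annulus $0<k_-\le|p|\le k_+$. The normalized state $\psi$ may depend on $n$. It may also be random, independently of $\omega$. We require only

$$\mathbb E|\hat\psi(p)|^2\le A\chi(p).\tag{6}$$

**Theorem.** *Fix $R,k_\pm,A$ and $T$. Let $n\to0$ and $\alpha\to0$ at any relative speed. Then, uniformly in $0\le t\le T/n$ and in the states obeying (6),*

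$$\mathbb E\,\Big|\,m(t)-\int|\hat\psi(p)|^2g_t(p)\,dp\,\Big|\to0 .\tag{7}$$

*If $|\alpha|/n\to\infty$, then $g_t$ can be replaced by $e^{i\Sigma t-t/\tau}$. The same holds if all centers with a neighbor closer than $3R$ are deleted, which enforces the minimal spacing of Ref. [4].*

The absolute value is inside the average, so (7) describes individual samples. By $L^2$ approximation it covers every fixed initial state.

It also covers packets $\hat\psi(p)=\sigma\hat\varphi(\sigma(p-p_0))$ of growing width $\sigma$, with a fixed envelope $\varphi$ such as a Gaussian. Draw $p_0$ uniformly from any small fixed disc away from the origin. After an arbitrarily small truncation of $\hat\varphi$, condition (6) holds uniformly in $\sigma$. Differentiating (5) gives $|\nabla_pg_t|\le C(1+|\alpha|/n)$. Hence $M(t)-|g_t(p_0)|^2\to0$ in probability if $\sigma\to\infty$ and $\sigma\gg|\alpha|\ell$. In particular,

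$$M(t)-e^{-2t/\tau}\to0\qquad\text{throughout}\qquad \frac1{k\ell}\ll|\alpha|\ll\min\Big(1,\frac\sigma\ell\Big).\tag{8}$$

The proof uses no expansion in collisions. Rare configurations are controlled by comparison with equilibrium, as in classical kinetic theory [16]. Recollisions are excluded by combining concentration of the resolvent with the Stein–Tomas inequality, an idea of Black, Drogin and Hernández [17].

It suffices to follow sequences along which $nt$ and $\kappa=\alpha/n$ converge, the latter possibly to $\pm\infty$. We write $U(t)=e^{-iHt}$, and similarly $U'$ and $U_0$. A superscript $+$ marks the sample with one extra disc, centered at $y$ or at the origin. Constants $C$ depend only on fixed parameters.

Random operators that are covariant under translations carry the trace per unit area $\mathcal T$, with the usual cyclicity and Hölder inequalities [18]. Put $\|B\|_2^2=\mathcal T(B^*B)$. The average $\mathbb EB$ is a function of $p$, and $\mathcal T(B)=(2\pi)^{-2}\int\mathbb EB\,dp$. Therefore (6) gives

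$$\mathbb E\|B\psi\|^2\le4\pi^2A\,\|B\chi\|_2^2 .\tag{9}$$

We use the Mecke formula $\mathbb E\sum_{y\in\omega}f(y,\omega)=n\int\mathbb Ef(y,\omega\cup\{y\})\,dy$. Also, the Dirichlet heat kernel lies below the free one, so in every sample $K=(H+1)^{-1}$ obeys

$$K^2(x,x)\le1/4\pi .\tag{10}$$

The first lemma compares two gases. Let $H_1,H_2$ be Laplacians with Dirichlet conditions on jointly stationary families of circles or ellipses of radius close to $R$. Put $d=\mathcal T|K_1-K_2|$. Let $\Xi(dE_1,dE_2)\ge0$ be $\mathcal T$ of the product of their spectral projections.

**Lemma 1.** *(a) If the families differ by curves of density $n'$, then $d\le Cn'$. If each circle is replaced by a concentric curve within $\varepsilon$ of it, then $d/n\to0$ as $\varepsilon\to0$, uniformly in $n$. (b) For fixed $E_*$ and all $s\ge1$,*

$$\iint_{\min(E_1,E_2)\le E_*}\min\{1,s^2(E_1-E_2)^2\}\,d\Xi\le Csd .\tag{11}$$

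*Proof.* (a) Comparing both families with their union, we may assume that the first is contained in the second. Then $K_1\ge K_2$. The Feynman–Kac formula gives $d=\int_0^\infty e^{-s}(4\pi s)^{-1}P_s\,ds$, where $P_s$ is the probability that a Brownian loop of duration $s$ meets the second family but not the first.

For a loop of diameter $D$, the centers whose curve meets it fill an area at most $C(D+D^2)$. Since $D$ scales as $\sqrt s$, the first claim follows. If the loop meets only one of a circle and its deformation, its least or greatest distance from the center lies in $[R-\varepsilon,R+\varepsilon]$. Both distances, as functions of the center, have unit gradient almost everywhere off the loop. Their level sets at $R$ thus have zero area, and dominated convergence gives the second claim.

(b) Put $\Delta=(1+E_1)^{-1}-(1+E_2)^{-1}$. By Duhamel's formula,

$$\iint2(1-\cos r\Delta)\,d\Xi=\|e^{irK_1}-e^{irK_2}\|_2^2\le2\,\mathcal T|e^{irK_1}-e^{irK_2}|\le2rd .$$

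Average over $0\le r\le s$, and use $|\Delta|\ge c\min(1,|E_1-E_2|)$ on the region in (11). ∎

For fixed bounded functions with separated supports, one of them compact, the case $s=1$ gives

$$\|f_1(H)f_2(H_0)\|_2^2\le Cn .\tag{12}$$

Inserting the projection on $H_2\le E_*$, and using (12) for its complement, we get for all $t,t'$

$$\|[U_1(t)-U_2(t)]\,U_2(t')\chi\|_2^2\le C(1+|t|)\,d+Cn .\tag{13}$$

The area-preserving stretch that turns $H_0'$ into $H_0$ maps $\omega$ to a Poisson set of the same density, and the circles to nearby ellipses. By (9) and (13), restoring these ellipses to circles changes $m(t)$ by $o(1)$ in the mean. From now on, then, $H'$ is a stretched copy of a gas of circles, and the stretch tends strongly to the identity. Every statement about $H$ below transfers to $H'$. Deleting close centers removes a density $O(n^2)$, so (13) also reduces the last assertion of the theorem to the Poisson case.

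We next control fluctuations. Put $\eta=n/T$, $z=E+i\eta$ and $G=(H-z)^{-1}$, with $E$ in a compact interval $I\subset(0,\infty)$. Let $|u|_y$ be the $L^2$ norm on the disc of radius $4R$ about $y$, and write $[Gh]_y=|Gh|_y+|h|_y$. An extra disc at $y$ acts locally:

$$|\langle f,(G^+-G)h\rangle|\le C\,[G^{+*}f]_y\,[Gh]_y .\tag{14}$$

To see this, let $u=Gh$ and $u'=G^{+*}f$, and take a smooth local cutoff $\zeta$ equal to one near the new circle. Since $(1-\zeta)u$ obeys both boundary conditions, the matrix element equals

$$\langle u',Hu\rangle-\langle H^+u',u\rangle=\langle\nabla u',\nabla(\zeta u)\rangle-\langle H^+u',\zeta u\rangle .$$

Caccioppoli's inequality bounds the gradients and gives (14). Taking adjoints gives the same bound with $[G^*f]_y[G^+h]_y$ on the right.

**Lemma 2.** *(i) For nonrandom $\psi$ obeying (6), $X=\langle\psi,G\psi\rangle$ satisfies $\int_I\mathbb E|X-\mathbb EX|\,dE\to0$. (ii) In the setting of the theorem, $\mathbb E|m(t)-\mathbb E_\omega m(t)|\to0$.*

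*Proof.* Let $D_yX=X^+-X$. The martingale representation [19] writes $X-\mathbb EX$ as the compensated Poisson integral of $\mathbb E[D_yX\mid\omega\cap\{|x|<|y|\}]$. Suppose $|D_yX|\le P_yQ_y$ and $P_y\le P_y'+P_y''$. Estimate the part with $P_y\le\varepsilon$ in $L^2$, and the rest in $L^1$. Since $P^21_{P>\varepsilon}\le4P''^2+64\varepsilon^{-4}P'^6$, this yields

$$\mathbb E|X-\mathbb EX|\le C\Big(n\!\int\!\mathbb EQ_y^2\,dy\Big)^{1/2}\Big[\varepsilon+\Big(n\!\int\!\mathbb E\big(P_y''^2+\varepsilon^{-4}P_y'^6\big)dy\Big)^{1/2}\Big].\tag{15}$$

Let $h$ be $\psi$, or $\phi(H)\psi$, or $\phi(H')\psi$, with $|\phi(x)|\le C/(1+x)$. We need three estimates, which hold equally with $G^*$ or $G'$ in place of $G$.

First, $\int_I|x-z|^{-2}dE\le C\eta^{-1}(1+x)^{-2}$ for $x\ge0$. The Mecke formula, (9) and (10) then give

$$n\int_IdE\int dy\;\mathbb E[G^+h^+]_y^2=\int_IdE\;\mathbb E\sum_{y\in\omega}[Gh]_y^2\le C .\tag{16}$$

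Second, let $\Pi$ project on the shell $|p^2-E|\le n/\delta$, with $\delta$ small and fixed, and put $w=\Pi G\Pi h$. For the pair $H,H_0$,

$$\int_I\|(1-\Pi)G\|_2^2\,dE=\iint d\Xi(x,x_0)\int_I\frac{1_{|x_0-E|>n/\delta}}{|x-z|^2}\,dE .$$

Energies $x>\max I+1$ contribute $O(1)$, by (10). For the other energies, if $|x-x_0|\le n/2\delta$ the inner integral is at most $C\delta/n$. The remaining pairs have measure at most $C\delta$ by (11), and there the inner integral is at most $\pi/\eta$. The same applies to $G(1-\Pi)$, so (9) gives

$$n\int_I\mathbb E\|Gh-w\|^2\,dE\le C(\delta+n).\tag{17}$$

Third, the Stein–Tomas inequality [20] bounds the $L^6(\mathbb R^2)$ norm of a superposition of plane waves on a circle by the $L^2$ norm of its amplitude. Integrating it across the shell gives

$$\|w\|_{L^6}\le C(n/\delta)^{1/2}\eta^{-1}\|\Pi h\| .\tag{18}$$

For (i), take $h=\psi$, $Q_y=[G^{+*}h]_y$, $P_y'=|w|_y$ and $P_y''=|Gh-w|_y+|h|_y$. Here $\|\Pi h\|^2\le Cn/\delta$, so $\int P_y'^6dy\le C\delta^{-6}$. Integrating (15) over $I$ gives the bound

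$$C\big[\varepsilon+(\delta+n+n\varepsilon^{-4}\delta^{-6})^{1/2}\big].$$

Let $n\to0$, and then $\varepsilon,\delta\to0$.

For (ii), bounded $t$ is covered by (13), so let $t\to\infty$. Choose $\gamma\in C_c^\infty(0,\infty)$ equal to one near $[k_-^2,k_+^2]$, let $I$ contain its support, and define

$$\phi(x)=\frac1{2\pi i}\int\frac{\gamma(E)e^{-izt}}{x-z}\,dE=e^{-itx}\int_{-t}^\infty e^{-irx-\eta r}\,\check\gamma(r)\,dr ,$$

where $\check\gamma(r)=(2\pi)^{-1}\int\gamma e^{iEr}dE$. Since $\eta t\le1$, we have $|\phi|\le C/(1+x)$, and $e^{itx}\phi\to\gamma$ uniformly. By (12), we may replace $m$ by $X=\langle\phi(H')\psi,\phi(H)\psi\rangle$. Now

$$D_yX=\langle\phi(H'^+)\psi,D_y\phi(H)\psi\rangle+\langle D_y\phi(H')\psi,\phi(H)\psi\rangle .$$

Apply (14) to the first term and its adjoint form to the second. Each is bounded by a product $P_yQ_y$ of $L^2(I)$ norms of brackets, with the extra disc appearing only in $Q_y$. Split $P_y$ as before. Minkowski's inequality, (18) and $\int\|\Pi h\|^2dE\le(2n/\delta)\|h\|^2$ again give $\int P_y'^6dy\le C\delta^{-6}$. Applying (15) at fixed $\psi$ and averaging over $\psi$ gives the same bound as in (i). ∎

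The next lemma shows that the medium sends no appreciable wave back to a given point. Convergence in measure refers to $dE$ on $I$ times the probability. Let $G_0=(H_0-z)^{-1}$ and

$$\nu_h(E)=\pi^{-1}\operatorname{Im}\langle h,Gh\rangle=(\eta/\pi)\|Gh\|^2,$$

and let $\nu_h^0$ be the spectral density of $h$ for $H_0$.

**Lemma 3.** *For every fixed $h\in L^2$, $\int_{\mathbb R}\mathbb E|\nu_h-\nu_h^0|\,dE\to0$. Moreover $|(G-G_0)h|_0\to0$ in measure.*

*Proof.* The map $h\mapsto\nu_h\in L^1$ is Lipschitz on bounded sets, uniformly in $n$. We may thus assume that $h$ obeys (6). By (13) at fixed times, $\bar\nu=\mathbb E\nu_h$ converges weakly to $\nu_h^0$.

To exclude oscillations, dilate all lengths by a factor $b$ near one. Then $b^2\bar\nu(b^2E)$ is the corresponding density for radius $bR$, density $n/b^2$, broadening $\eta/b^2$ and the dilated vector. The last two changes are small in $L^1$. Couple the two gases by thinning and by changing the radii. Lemma 1 gives $d/n\to0$ as $b\to1$. By (13) and Plancherel's theorem, $\eta^{1/2}Gh$ then changes little in mean square over $E$ and $\omega$. Hence

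$$\lim_{\varepsilon\to0}\ \limsup_{n\to0}\ \sup_{|b-1|\le\varepsilon}\int|b^2\bar\nu(b^2E)-\bar\nu(E)|\,dE=0 .$$

So $\bar\nu$ is close in $L^1$ to a smooth average of its dilations. For such an average, weak convergence implies locally uniform convergence on $(0,\infty)$. Thus $\bar\nu\to\nu_h^0$ in $L^1(I)$. Lemma 2(i) removes the average. Since all these densities have mass $\|h\|^2$, the convergence extends to the whole line.

The real part of $\langle h,(G-G_0)h\rangle$ is the Hilbert transform of its imaginary part. Kolmogorov's weak-$L^1$ inequality and polarization show, for every $f\in L^2$, that $\int_I\mathbb E|\langle f,(G-G_0)h\rangle|^{1/2}dE$ tends to zero and is at most $C(\|f\|\|h\|)^{1/2}$.

With probability tending to one, no circle meets the disc of radius $8R$ about the origin. There $u=(G-G_0)h$ solves the Helmholtz equation. Interior regularity gives $|u|_0\le C\sum_{j\in\mathbb Z^2}(1+|j|)^{-6}|\langle f_j,u\rangle|$, where the $f_j$ are Fourier modes times a fixed cutoff. Take square roots and use dominated convergence in $j$. ∎

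Let $U_\circ$ be the evolution with a single disc at the origin, and $\Omega=\lim_{t\to-\infty}U_\circ(-t)U_0(t)$ its incoming wave operator. The range of $\Omega$ is the $L^2$ space of the exterior [21].

**Lemma 4.** *If $f\in L^2$ vanishes on that disc, then*

$$n\int_0^{T/n}\mathbb E\|U^+(-t)f-U(-t)\Omega^*f\|^2\,dt\to0 .$$

*Proof.* By time reversal we may treat forward evolution. Choose $f_1$, with $\hat f_1\in C_c^\infty(\mathbb R^2\setminus0)$, arbitrarily close to the outgoing free asymptote of $f$. For large $s$, the vector $h=U_0(s)f_1$ is then close to $U_\circ(s)f$. At fixed $s$ we have $U^+(s)\to U_\circ(s)$ and $U(s)\to U_0(s)$ strongly in probability, because the other discs recede to infinity. By Plancherel's theorem it remains to show that $u=(G^+-G)h$ satisfies

$$\lim_{s\to\infty}\limsup_{n\to0}\ \eta\int_{\mathbb R}\mathbb E\|u\|^2dE=0 .$$

Taking $f=u$ in (14) gives $\eta\|u\|^2\le CY[Gh]_0^2$, where $Y=\eta(1+\|1_{|x|\le4R}\,G^{+*}\|_{\rm HS}^2)$. By (10), $\int_IY\,dE\le C$ in every sample. Lemma 3 lets us replace $[Gh]_0$ by $[G_0h]_0$ in measure. Furthermore,

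$$\int_I[G_0h]_0^2\,dE\le C\int_s^\infty|U_0(t)f_1|_0^2\,dt+C|U_0(s)f_1|_0^2\to0\qquad(s\to\infty).$$

Thus $\eta\|u\|^2$ is arbitrarily small on a set of pairs $(E,\omega)$ whose complement over $I$ has arbitrarily small measure.

Choose $I$ to contain the energies of $f_1$. By Lemma 3, $\eta\|Gh\|^2$ converges in $L^1$ to $\pi\nu^0_{f_1}$, which does not depend on $s$. Our set therefore carries almost all of its total mass $\pi\|h\|^2$. It then carries almost the same mass of $\eta\|G^+h\|^2$, whose total is also $\pi\|h\|^2$. The complement is negligible for both, and hence for $\eta\|u\|^2$. ∎

We can now compute the averaged echo $\mu_t(p)=\mathbb E[U'(t)^*U(t)]$. In view of (6) and Lemma 2(ii), the theorem follows once we show that $\mu_t-g_t\to0$ in $L^1(\chi\,dp)$, and identify $g_t$ for large $|\kappa|$.

Suppose first that $\kappa$ is bounded. For each center $y$, take the indicator of the points within $2R$ of $y$ that are nearer to $y$ than to any other center. Convolve it with a fixed smooth probability density supported within $R/2$ of the origin, and call the result $\zeta_y$. The function $F=1-\sum_y\zeta_y$ has bounded derivatives and vanishes near every obstacle. Let $F_\circ$ be the same function for a single disc at the origin. By (10) and (12), $\|(1-F)U\chi\|_2^2\le Cn$, and likewise for $U'$.

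Take $a(p)\in C_c^\infty(\mathbb R^2\setminus0)$ and any function $\rho(p)$ with $|\rho|\le\chi$. The operator $FaF$ maps into the domains of $H$ and $H'$, and on its range they act as $H_0$ and $H_0'$. Therefore

$$\frac d{dt}\mathcal T(\rho\,U'^*FaF\,U)=\mathcal T(\rho\,U'^*\,iF\Sigma aF\,U)+n\,\mathbb E\operatorname{Tr}(\rho\,U'^{+*}Z_0^+U^+).\tag{19}$$

Here $Z_y=-i\big([H_0',\zeta_y]aF+Fa[H_0,\zeta_y]\big)$, and the Mecke formula has turned the sum over centers into the last term.

A product of smooth compactly supported functions of $x$ and of $p$ is trace class. So $Z_0^+$ has bounded trace norm, and it converges in mean trace norm to $Z=i[H_0,F_\circ aF_\circ]$. Expand $Z$ in singular vectors, which vanish on the disc, and apply Lemma 4 to both propagators. After integration over $t\le T/n$, and up to an error $o(1)$, the last term of (19) becomes

$$n\operatorname{Tr}(\Omega^*Z\Omega\,w_t),\qquad w_t(p)=\mathbb E[U\rho\,U'^*].$$

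The operator $\Omega^*Z\Omega$ has momentum kernel $(2\pi)^{-2}c(p,p')$, where $c$ is the matrix element of $Z$ between scattering waves. It is continuous for $p,p'\ne0$, because $Z$ has a Schwartz kernel. Since $Z$ is the time derivative of $F_\circ aF_\circ$ under $U_\circ$, we have, weakly,

$$\int_{-\infty}^\infty U_0(-t)\,\Omega^*Z\Omega\,U_0(t)\,dt=\mathsf S^*a\mathsf S-a .$$

On an energy circle the left side has kernel $c/4\pi$ with respect to $d\theta'$. The diagonal of the right side is $2\operatorname{Re}s_k(0)\,a(\theta)+\int|s_k(\theta'-\theta)|^2a(\theta')\,d\theta'$. Unitarity gives $2\operatorname{Re}s_k(0)=-\int|s_k|^2$, so $c(p,p)=La(p)$.

Removing the factors $F$ costs $O(\sqrt n)$, and (19) becomes

$$\int a\,(w_t-w_0)\,dp=\int_0^tds\int w_s\,(i\Sigma+nL)a\;dp+o(1).$$

The errors are uniform in $\rho$, and in $a$ over compact sets of test functions. We may therefore insert the time-dependent test function $e^{(t-s)(i\Sigma+nL)}a$. It stays in such a set, since $L$ acts on each circle with a smooth kernel. Taking the supremum over $\rho$ gives

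$$\mathbb E[U'^*aU]-e^{t(i\Sigma+nL)}a\to0\quad\text{in }L^1(\chi\,dp).\tag{20}$$

Choose $a=1$ near the annulus. By (12), it can be dropped on the left. This proves the theorem for bounded $\kappa$.

The same calculation applied to $\mathcal T(\rho\,U_0^*aFU)$ gives the mean propagator. The operator $\Omega^*Z\Omega$ is replaced by $ia[H_0,F_\circ]\Omega$, whose time integral is $a(\mathsf S-1)$. Accordingly $c(p,p)$ is replaced by $4\pi a\,s_k(0)$, and Gronwall's inequality gives

$$\mathbb EU(t)-\exp[-ip^2t+4\pi n\,s_k(0)\,t]\to0\quad\text{in }L^1(\chi\,dp).\tag{21}$$

Note that $8\pi n\operatorname{Re}s_k(0)=-1/\tau$. By stretching, (21) holds for $U'$ with $H_0'$ in place of $p^2$, whatever the value of $\kappa$.

Now let $|\kappa|\to\infty$. We show that the scattered parts of the two waves become orthogonal. Consider the Hilbert space of covariant operators with norm $\|\cdot\|_2$. Left and right multiplication by the momentum commute on it, and define a final momentum $p'$ and an initial momentum $p$. The average $\mathbb E$ is an orthogonal projection that commutes with both.

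Put $V=U(t)\chi$ and $V'=U'(t)\bar\rho$. Then

$$(2\pi)^{-2}\!\int\rho\,\mu_t\,dp=\mathcal T\big((\mathbb EV')^*\,\mathbb EV\big)+\mathcal T\big((V'-\mathbb EV')^*(V-\mathbb EV)\big).$$

By (21), the first term is $(2\pi)^{-2}\int\rho\,e^{i\Sigma t-t/\tau}dp+o(1)$.

For the second, (13) and $U(s)U(t)=U(t)U(s)$ give $\|U_0(s)VU_0(-s)-V\|_2^2\le Cn(1+s)$. Average over $0\le s\le\delta/n$. The part of $V$ with $|p'^2-p^2|>n/\delta$ then has squared norm at most $C(\delta+n)$. The same holds for $V'$ with $H_0'$ in place of $p^2$. Where both energies are conserved to this accuracy, $|\Sigma(p')-\Sigma(p)|\le2n/\delta$. Since $|\alpha|\gg n$, such pairs eventually lie in

$$\mathcal A_\varepsilon=\{|q(p')-q(p)|\le\varepsilon\}$$

for any fixed $\varepsilon>0$. The second term is thus at most $C(\delta+n)^{1/2}+C\|1_{\mathcal A_\varepsilon}(V-\mathbb EV)\|_2$.

By (20) at $\alpha=0$, the distribution of $V$ over $(p,p')$ converges weakly to the limit of $(2\pi)^{-2}\chi(p)\,dp\;e^{ntL}(p,dp')$. The kernel $e^{ntL}$ consists of an atom $e^{-t/\tau}$ at $p'=p$ and a density on the circle $|p'|=|p|$. Only finitely many points of that circle have $q(p')=q(p)$, so as $\varepsilon\to0$ only the atom survives in the closed set $\mathcal A_\varepsilon$. By (21), its total mass equals the limit of $\|\mathbb EV\|_2^2$. Hence

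$$\|1_{\mathcal A_\varepsilon}(V-\mathbb EV)\|_2^2=\|1_{\mathcal A_\varepsilon}V\|_2^2-\|\mathbb EV\|_2^2$$

vanishes as $n\to0$ and then $\varepsilon\to0$. Letting $\delta\to0$ gives $\mu_t-e^{i\Sigma t-t/\tau}\to0$ in $L^1(\chi\,dp)$.

It remains to check that $g_t$ has the same limit. Write $nL=n\mathcal K-1/\tau$ and $\Lambda_t=e^{i\Sigma t-t/\tau}$, so that

$$g_t=\Lambda_t+n\int_0^t\Lambda_{t-s}\,\mathcal Kg_s\,ds .$$

On each circle, $\Sigma$ is a constant plus a multiple of $\cos2\theta$. Van der Corput's lemma [20] therefore gives $|\mathcal K(\Lambda_sf)|\le C|\alpha s|^{-1/2}$ whenever $f$ and $\partial_\theta f$ are bounded. This applies to $f=1$ and to $f=\mathcal Kg$. Iterating the equation once yields $|g_t-\Lambda_t|\le C|\kappa|^{-1/2}$. The theorem is proved. ∎

The dependence of the decay rate on $\alpha$ can now be read from Eq. (5). The operator $nL$ has eigenfunctions $e^{il\theta}$ and eigenvalues $-1/\tau_l=-nv\int(1-\cos l\theta)W_k\,d\theta$. The eigenvalue zero is simple and isolated. For $|\alpha|k^2\tau\ll1$, second-order perturbation theory moves it to $-\alpha^2k^4\tau_2/2$. The echo of a wide packet then decays at the golden-rule rate

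$$\Gamma=\alpha^2k^4\tau_2 .\tag{22}$$

In the opposite regime the rate is $2/\tau$, by (8).

For small discs, $kR\to0$, the scattering becomes isotropic and the crossover is solvable. Put $\mathcal R=\sqrt{(s+1/\tau)^2+\alpha^2k^4}$. Taking the Laplace transform of (5) and averaging over the angle gives

$$\int_0^\infty e^{-st}g_t\,dt=\frac{\mathcal R}{(\mathcal R-1/\tau)\,(s+1/\tau+i\alpha k^2\cos2\theta)} .\tag{23}$$

The only singularity to the right of the line $\operatorname{Re}s=-1/\tau$ is the pole at $\mathcal R=1/\tau$. It reaches that line at $\alpha_c=1/(k^2\tau)$. The long-time decay rate of $|g_t|^2$ is therefore

$$\frac1{\tau_\phi}=\begin{cases}\dfrac2\tau\Big[1-\sqrt{1-(\alpha/\alpha_c)^2}\Big],&|\alpha|\le\alpha_c,\\[2mm] \dfrac2\tau,&|\alpha|\ge\alpha_c .\end{cases}\tag{24}$$

The perturbation-independent regime begins here at a sharp threshold.

For large discs, $kR\to\infty$, the cross section tends weakly to the classical one, $(R/2)|\sin(\theta/2)|$, plus a forward diffraction peak of equal weight $2R$ [22]. If this limit is taken at fixed $\alpha k\ell$, the peak drops out of $L$. Then $\tau_2=15\ell/16v$. The van der Corput estimate applies to the classical kernel too, and gives a plateau at the rate $2v/\ell$ for $|\alpha|k\ell\gg1$. If instead $|\alpha|k\ell\to\infty$ is taken first, diffraction also destroys the echo, and (8) gives $2/\tau\to4v/\ell$.

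None of these rates contains the logarithm of Eq. (2). By taking $|\alpha|/n$ large enough within the range (8), we can make $\Gamma\gg\lambda$, which is the usual criterion for Lyapunov decay. Yet for two times of order $\tau$, the ratio $M(t_2)/M(t_1)$ approaches $e^{-2(t_2-t_1)/\tau}$, whereas $e^{-\lambda(t_2-t_1)}\to0$. The rule $\min(\Gamma,\lambda)$ therefore fails in the dilute gas, whatever prefactor is attached to it. The decay is that of the wave that has not yet scattered, so that every disc acts like the perturbed wall segment of Ref. [10].

Our limit is $n\to0$ at fixed $kR$, which may be arbitrarily large. The theorem gives no rate of convergence, and it does not address finite density or the saturation value of $M$ in a finite box. For the gas simulated in Ref. [4], the quoted exponent $\lambda=(2.1\pm0.1)\,v/\ell$ cannot be distinguished from $2v/\ell$. That gas is not dilute, so we note the coincidence without claiming to explain those simulations or later ones [6].

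In summary, we have derived the Loschmidt echo of the dilute hard-disc Lorentz gas from the Schrödinger equation, uniformly over small distortions of the mass tensor. Three features seen numerically in Ref. [4] hold rigorously in this limit: the decay is exponential in individual samples, its rate becomes independent of the perturbation, and it persists far beyond the Ehrenfest time. The limiting rate is twice the collision frequency rather than the Lyapunov exponent.

---

[1] A. Peres, Phys. Rev. A **30**, 1610 (1984).

[2] D. A. Wisniacki and D. Cohen, arXiv:quant-ph/0111125.

[3] R. A. Jalabert and H. M. Pastawski, Phys. Rev. Lett. **86**, 2490 (2001).

[4] F. M. Cucchietti, H. M. Pastawski and D. A. Wisniacki, arXiv:cond-mat/0102135.

[5] Ph. Jacquod, P. G. Silvestrov and C. W. J. Beenakker, arXiv:nlin/0107044.

[6] F. M. Cucchietti, H. M. Pastawski and R. A. Jalabert, arXiv:cond-mat/0307752.

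[7] I. García-Mata and D. A. Wisniacki, arXiv:2604.12707.

[8] P. G. Silvestrov, J. Tworzydło and C. W. J. Beenakker, arXiv:nlin/0207002; W. Wang, G. Casati, B. Li and T. Prosen, arXiv:quant-ph/0407040.

[9] Y. Adamov, I. V. Gornyi and A. D. Mirlin, arXiv:cond-mat/0212065.

[10] A. Goussev and K. Richter, arXiv:nlin/0608061.

[11] S. Eswarathasan and G. Rivière, arXiv:1405.3231; G. Rivière, arXiv:1412.4400.

[12] D. Eng and L. Erdős, arXiv:math-ph/0412044.

[13] H. van Beijeren and J. R. Dorfman, Phys. Rev. Lett. **74**, 4412 (1995).

[14] P. W. Anderson, J. Phys. Soc. Jpn. **9**, 316 (1954); R. Kubo, ibid. **9**, 935 (1954).

[15] J. Vaníček, Phys. Rev. E **70**, 055201 (2004).

[16] H. van Beijeren, O. E. Lanford, J. L. Lebowitz and H. Spohn, J. Stat. Phys. **22**, 237 (1980).

[17] A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.

[18] J.-M. Bouclet, F. Germinet, A. Klein and J. H. Schenker, J. Funct. Anal. **226**, 301 (2005).

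[19] G. Last and M. D. Penrose, arXiv:1001.3972.

[20] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chaps. VIII and IX.

[21] P. D. Lax and R. S. Phillips, *Scattering Theory* (Academic Press, 1967); D. R. Yafaev, *Mathematical Scattering Theory: Analytic Theory* (AMS, 2010).

[22] P. M. Morse and H. Feshbach, *Methods of Theoretical Physics* (McGraw-Hill, 1953), Chap. 11.
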